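\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A sharp threshold for triangulations]
{A sharp threshold for triangulations inside convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each diagonal of a large convex polygon independently with
probability $p$. For which $p$ do the remaining diagonals contain a
triangulation?

Kolesnik, Zakharov and Zhukovskii showed, by ear clipping, that the
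critical threshold $p_c$ is at most about $0.4916$. We prove that
$0.295<p_c<0.46$, and that ear clipping with bounded look-ahead is
optimal: it finds a triangulation in linear time for every $p>p_c$.

We also prove that the transition is sharp. Triangulations are
exponentially unlikely below $p_c$, and their absence is exponentially
unlikely above $p_c$. This confirms a prediction of Archer, Hartarsky,
Kolesnik, Olesker-Taylor, Schapira and Valesin.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Consider a convex polygon $P_n$ on the vertices $1,\ldots,n$, and let
$E_{n,p}$ contain each of its diagonals independently with probability
$p$. Write $\mathcal T_{n,p}$ for the event that $E_{n,p}$ contains a
triangulation of $P_n$, and put
\[
p_c=\inf\{p:\liminf_{n\to\infty}\P(\mathcal T_{n,p})>0\}.
\]
Kolesnik, Zakharov and Zhukovskii \cite{KZZ25} proved that $p_c<1/2$,
and in fact that $p_c\le p_*\approx0.4916$. We improve on this bound,
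and on the lower bound $0.254$ of \cite{AHKOTSV25}.

\begin{thm}\label{T_bounds}
We have $0.295<p_c<0.46$.
\end{thm}

Our main result covers the whole range of $p$, apart from $p_c$ itself.

\begin{thm}\label{T_sharp}
For every $p\in(0,1)$ with $p\ne p_c$ there is a $c>0$ such that the
following holds for all large $n$.
\begin{enumerate}
\item If $p<p_c$, then $\P(\mathcal T_{n,p})\le e^{-cn}$.
\item If $p>p_c$, then $\P(\mathcal T_{n,p})\ge1-e^{-cn}$. Indeed, a
randomized ear clipping algorithm, running in time $O(n)$, finds a
triangulation with probability at least $1-e^{-cn}$.
\end{enumerate}
\end{thm}

The proof also identifies the threshold. For $n>k+2$, let $u_k(p)$ be
the probability that no diagonal $\{1,j\}\in E_{n,p}$, with
$3\le j\le k+2$, cuts off a polygon $1,\ldots,j$ that can be
triangulated using $E_{n,p}$. This is a polynomial in $p$, which does
not depend on $n$ and decreases from $1$ to $0$ on $[0,1]$. Let $p_k$
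be the solution in $(0,1)$ of $(k+1)u_k(p)=1$.

\begin{thm}\label{T_limit}
We have $p_c=\inf_kp_k=\lim_{k\to\infty}p_k$.
\end{thm}

The first term $p_1=1/2$ is the bound given by the greedy algorithm in
\cite{KZZ25}. We do not obtain a closed form for $p_c$, and we do not
determine what happens at $p=p_c$.

\subsection{Previous results}

The problem was introduced by Gravner and Kolesnik \cite{GK23}, under
the name {\it Catalan percolation}. They showed that
$1/4\le p_c\le p_c^o$, where $p_c^o\approx0.7055$ is the threshold for
oriented site percolation on $\Z^2$. Archer, Hartarsky, Kolesnik,
Olesker-Taylor, Schapira and Valesin \cite{AHKOTSV25} improved this to
$0.254<p_c<p_c^o$. Their simulations place $p_c$ between $0.39$ and
$0.41$.

Two further thresholds are defined in \cite{AHKOTSV25}: the point
$p_c^-$ below which $\P(\mathcal T_{n,p})$ decays exponentially, and
the point $p_c^+$ above which $1-\P(\mathcal T_{n,p})$ does. It is
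shown there that $p_c^->0.254$ and $p_c^+\le p_c^o$, and it is
predicted that $p_c^-=p_c=p_c^+$. Theorem~\ref{T_sharp} proves this
equality.

\subsection{Equivalence with Catalan percolation}\label{S_equiv}

We will work on $\Z$. Each edge $(i,j)$ with $j\ge i+2$ is {\it open}
with probability $p$ and {\it closed} with probability $q=1-p$,
independently. The edges $(i,i+1)$ are {\it occupied}. An open edge
$(i,j)$ is occupied if $(i,k)$ and $(k,j)$ are occupied for some
$i<k<j$. Thus an open edge is occupied exactly when the polygon beneath
it has a triangulation by open diagonals, and
\[
\P((0,n)\text{ is occupied})=p\,\P(\mathcal T_{n+1,p}),\qquad n\ge2.
\]

By a union bound, Theorem~\ref{T_sharp} has the following consequence,
with high probability and for some $C=C(p)$. If $p<p_c$, no edge in
$[1,n]$ of length at least $C\log n$ is occupied. If $p>p_c$, every
such open edge is occupied. In \cite[Theorem~1.3]{GK23} this is proved
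for $p<1/4$ and for $p$ close to $1$; see also
\cite[Conjecture~6.1]{GK23}.

\subsection{Our strategy}

Let $T$ be the number of further vertices that are needed in order to
clip a given vertex (Section~\ref{S_T}). We show that $p_c$ is the
point at which $T$ becomes almost surely finite.

In Section~\ref{S_alg} we add a look-ahead of $k$ vertices to the
greedy algorithm of \cite{KZZ25}. As in that work, the algorithm keeps
a list whose length performs a random walk. The drift is
$(k+1)\P(T>k)-1$. In Section~\ref{S_fast} we show that if $T$ is
finite, then any increase in $p$ gives it an exponential tail. The
drift is then negative for large $k$.

If instead $T$ can be infinite, then a positive fraction of the
vertices lie under no occupied edge. This rules out large triangulated
regions bounded by one arc of the polygon. The difficulty is to rule
out long strips between two distant arcs. We do so in
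Section~\ref{S_sub}, by sliding a gap along the line and applying
Russo's formula.

For Theorem~\ref{T_bounds}, it then suffices to show that $T$ is finite
for some $p<0.46$. In Section~\ref{S_bounds} we reduce this to fourteen
inequalities that can be checked by hand.

\subsection{Related works}

Sharpness for Bernoulli percolation is due to Menshikov \cite{Men86}
and Aizenman and Barsky \cite{AB87}. Section~\ref{S_fast} follows the
stochastic comparison method of Vanneuville \cite{Van23}, and
Proposition~\ref{P_comp} is modeled on his Theorem~2. The new ingredient
there is the estimate \eqref{E_claim} on the influence of an edge. The
resampling in Lemma~\ref{L_slide} is a discrete form of the usual
first moment bound on exceptional times in dynamical percolation; see
H\"aggstr\"om, Peres and Steif \cite{HPS97}. The way in which we join
two sweeps in Section~\ref{S_alg} is a variant of the pigeonhole
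argument in \cite[Section~3]{GK23}.

\section{Clipping times}\label{S_T}

Throughout, $0<p<1$, and intervals are sets of integers.

The model can be run on any $V\subset\Z$. Call pairs of consecutive
elements of $V$ its {\it sides}. An edge is {\it occupied in $V$} if it
is a side, or if it is open and forms a triangle with two edges beneath
it that are occupied in $V$. After relabeling the elements of $V$ in
increasing order, this is a copy of the model on an interval. By
induction on length, we have the following fact, which we use
repeatedly.

\smallskip
{\bf Splicing.} If $V\subset V'$ and all sides of $V$ are occupied in
$V'$, then every edge that is occupied in $V$ is occupied in $V'$.
\smallskip

Let $R_i=\{j>i:(i,j)\text{ is occupied}\}$. The {\it clipping time} is
\[
T=\inf\{t\ge1:(0,t+1)\text{ is occupied}\}.
\]
Note that $u_k(p)=\P_p(T>k)$. Put
\[
u=u(p)=\P_p(T=\infty),\qquad p_T=\inf\{p:u(p)=0\}.
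\]
The function $u$ is non-increasing. We have $T=\infty$ if and only if
$R_0=\{1\}$, which happens if and only if $(0,j)$ is closed for all
$j\in R_1$. Since $R_1$ does not depend on the edges at $0$,
\begin{equation}\label{E_u}
u=\E q^{|R_1|}=\E q^{|R_0|}.
\end{equation}
Here and below, $z^\infty=0$ for $0<z<1$.

We will use two standard facts about increasing events that depend on
finitely many edges; see Grimmett \cite[Chapter~2]{Gri99}. {\it Russo's
formula} states that
$\frac{d}{dp}\P_p(A)=\sum_e\P_p(e\text{ is pivotal for }A)$. The
{\it BK inequality} states that the probability that $A_1,\ldots,A_m$
are witnessed by disjoint sets of open edges is at most
$\prod_i\P_p(A_i)$.

\section{Ear clipping with look-ahead}\label{S_alg}

Fix $k\ge1$. We describe a {\it sweep} of $[0,\infty)$ with look-ahead
$k$. For $k=1$ it is the iterated greedy ear clipping algorithm of
\cite{KZZ25}.

{\bf State.} We keep an increasing list of vertices, starting with $0$,
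in which consecutive entries form occupied edges. The initial list is
$(0,1)$.

{\bf Algorithm.} If the list is $(0,y)$, we {\it record} $y$ and append
$y+1$. Otherwise, let $a,b,c$ be its last three entries, and let
$V=\{a,b\}\cup[c,\infty)$. For $j=c,\ldots,c+k-1$ in turn, we examine
the edges of $V$ with right endpoint $j$, stopping as soon as $(a,j)$
is occupied in $V$.
\begin{itemize}
\item {\bf Clipping step:} If such a $j$ is found, we replace the two
entries $b,c$ by $j$. By splicing, $(a,j)$ is occupied.
\item {\bf Extending step:} If not, we append $c+1,\ldots,c+k$.
\end{itemize}

\begin{prop}\label{P_alg}
If $(k+1)u_k(p)<1$, then the conclusion of Theorem~\ref{T_sharp}(2)
holds at $p$. In particular, $p_c\le p_k$.
\end{prop}

\begin{proof}
By continuity, there is a $p'<p$ with $(k+1)u_k(p')<1$. First consider
a sweep at density $p'$.

At the start of a step, we have examined no edge with right endpoint
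beyond $c$, and no edge from $c$ to an entry before $b$. So each step
sees a fresh copy of the model. The length of the list therefore goes
up by $k$ with probability $u_k(p')$, and otherwise down by $1$,
independently of the past. The drift is negative, so by Chernoff's
bound the number of steps needed to get from length $3$ to length $2$
has an exponential tail. Each step advances the last entry by at most
$k$. Hence the gaps $G_1,G_2,\ldots$ between recorded vertices are
i.i.d., with an exponential tail.

Choose $K$ with $\E(G_1-K)_+<1/5$. The number of $x\in[1,n-1]$ with no
recorded vertex in $[x-K,x]$ is at most $\sum_{i\le n}(G_i-K)_+$. This
is at most $n/4$, except with probability exponentially small in $n$.

Now consider the polygon on $[0,n]$ at density $p$. We run one sweep
from $0$ to the right, and a reflected sweep from $n$ to the left,
stopping each when it reaches the other end. Each sweep independently
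treats each open edge as closed with probability $1-p'/p$, so that it
sees density $p'$. Call $x\in[1,n-1]$ {\it good} if the first sweep
records some $y\in[x-K,x]$ and the second records some $y'\in[x,x+K]$.
Except with exponentially small probability, there are at least $n/2-1$
good vertices. Among them we select $\Omega(n)$ whose intervals
$[x-K,x+K]$ are disjoint.

For a selected $x$, the sweeps have triangulated the regions beneath
$(0,y)$ and $(y',n)$. If the edges
\[
(0,m),\quad y<m\le x,\qquad\text{and}\qquad(m,n),\quad x\le m<y',
\]
are all open, then they complete a triangulation of the polygon. There
are at most $2K$ of them, and these sets of edges are disjoint for
different selected $x$. Given the two thinned configurations, the edges
are independent, and each is open with probability at least
$\varepsilon=p(1-p'/p)^2$. So the probability that every selected $x$
fails is at most $(1-\varepsilon^{2K})^{\Omega(n)}$.

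Finally, each step of a sweep takes bounded time, and either shortens
the list or adds at most $k$ new vertices to it. So the total running
time is $O(n)$.
\end{proof}

\section{Fast clipping}\label{S_fast}

Next, we show that the hypothesis of Proposition~\ref{P_alg} holds, for
large $k$, whenever $p>p_T$.

\begin{prop}\label{P_comp}
Let $p,z\in(0,1)$, and put $s=\E_pz^T$ and $p'=1-(1-p)s$. Then
$\P_{p'}(T>n)\le z^n/s$ for all $n$.
\end{prop}

\begin{proof}
Let $Z=z^T$, and let $\nu$ be the probability measure with density
$Z/s$ with respect to $\P_p$.

We determine $T$ by the following exploration. For $j=2,3,\ldots$, and
for each $j$ in the order $i=j-2,\ldots,0$, query the edge $(i,j)$ if
there is a $k$ for which $(i,k)$ and $(k,j)$ are occupied. The earlier
answers tell us whether there is such a $k$. Stop when a queried edge
$(0,j)$ is open, so that $T=j-1$.

Fix a possible history of the exploration, with next query $e=(i,j)$,
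and fix a vertex $k$ as above. Let $\E'$ be expectation under $\P_p$
given this history, and let $Z^-$ be the value of $Z$ when $e$ is
declared closed. We claim that
\begin{equation}\label{E_claim}
\E'Z^-\ge s\,\E'Z.
\end{equation}

To see this, let $V=[0,k]\cup[j,\infty)$, and note that $k\ge1$. The
{\it score} of a configuration on $V$ is $z^{t-1}$, where $t\ge j$ is
least such that $(0,t)$ is occupied in $V$ (and $t=\infty$ if there is
no such vertex). Let
\begin{itemize}
\item $W$ be the score when the edges $(m,j)$ with $i<m<k$ are declared
closed; and
\item $W^-$ be the score when all edges $(m,j)$ with $m<k$ are declared
closed.
\end{itemize}
Clearly $W^-\le W$. Also $W^-\le Z^-$, by splicing, since $(k,j)$ is
occupied whatever the state of $e$.

Suppose that $Z>Z^-$. Then $e$ is open, and it belongs to a
triangulation which shows that $(0,T+1)$ is occupied. Replace the part
beneath $e$ by the triangle $i,k,j$ and a triangulation beneath
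$(i,k)$. The result is a triangulation in $V$ with no edge $(m,j)$ for
$i<m<k$, and so $W\ge Z$. Hence, in all cases,
\begin{equation}\label{E_diff}
Z-Z^-\le W-W^-.
\end{equation}

Next, we compare $W^-$ with $W$, by clipping the vertex $j$. Let
$\tau\ge1$ be least such that $(k,j+\tau)$ is occupied in
$\{k\}\cup[j,\infty)$. Under $\E'$ it has the law of $T$. Suppose that
$\tau=t<\infty$. This event involves only edges within
$\{k\}\cup[j,j+t]$. Therefore, in $V_t=[0,k]\cup[j+t,\infty)$, every
edge that is not a side and does not lie within $[0,k]$ is still
unexamined. The same is true, given the history, of the edges outside
$[0,k]$ on which $W$ depends. Since $V_t$ is obtained from $V$ by
shifting its right part by $t$, the score of $V_t$ has conditional
expectation at least $z^t\,\E'W$. By splicing, $W^-$ is at least this
score. Summing over $t$ gives $\E'W^-\ge s\,\E'W$. By \eqref{E_diff},
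\[
\E'Z-\E'Z^-\le(1/s-1)\,\E'W^-\le(1/s-1)\,\E'Z^-,
\]
which is \eqref{E_claim}.

It follows that, under $\nu$ and given any history, the next query is
closed with probability $q\,\E'Z^-/\E'Z\ge qs=1-p'$. Give the edges
independent uniform labels in $[0,1]$. Generate the exploration under
$\nu$ by answering ``open'' when the label of the queried edge is at
most its conditional probability of being open. All edges found open
have label at most $p'$, and the edges with label at most $p'$ have law
$\P_{p'}$. Hence
\[
\P_{p'}(T>n)\le\nu(T>n)\le z^n/s.\qedhere
\]
\end{proof}

\begin{prop}\label{P_super}
If $p>p_T$, then $(k+1)u_k(p)\to0$ as $k\to\infty$.
\end{prop}

\begin{proof}
Choose $\tilde p<p$ with $u(\tilde p)=0$. Then $\E_{\tilde p}z^T\to1$
as $z\uparrow1$, so $1-(1-\tilde p)\E_{\tilde p}z^T\le p$ for some
$z<1$. By Proposition~\ref{P_comp} and monotonicity, $u_k(p)=O(z^k)$.
\end{proof}

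\section{Cut vertices and strips}\label{S_sub}

In this section, we prove the following, and then deduce
Theorems~\ref{T_sharp} and~\ref{T_limit}.

\begin{prop}\label{P_sub}
If $p<p_T$, then $\P(\mathcal T_{n,p})$ decays exponentially in $n$.
\end{prop}

Fix $p<p'<p_T$, so that $u(p)\ge u(p')>0$, and let $L$ be a large
integer. Let $A_L$ be the event that some occupied edge within $[0,7L]$
has length at least $L$. Call $x$ a {\it cut vertex} if no occupied
edge $(a,b)$ has $a<x<b$.

\begin{lem}\label{L_cut}
Let $\rho=qu(p)^2$. With $\P_p$-probability tending to $1$ as
$L\to\infty$, every subinterval of $[0,7L]$ with at least $L/2$ vertices
contains more than $\rho L/4$ cut vertices. Moreover, $\P_p(A_L)$ and
$\P_{p'}(A_L)$ tend to $0$.
\end{lem}

\begin{proof}
If $0$ is not a cut vertex, let $(a,b)$ be a shortest occupied edge
over it. By minimality, $(a,0)$ and $(0,b)$ are occupied. So $0$ is a
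cut vertex if $(-1,1)$ is closed and the only occupied edges at $0$ are
$(-1,0)$ and $(0,1)$. This has probability $\rho$, by independence and
reflection. By the ergodic theorem, the cut vertices almost surely have
a constant density of at least $\rho$, which gives the first statement.
Since no vertex strictly under an occupied edge is a cut vertex,
$\P_p(A_L)\to0$. The same argument applies at $p'$.
\end{proof}

We now remove a gap from the line, and let its position vary. For
$\xi\in\Z$, $d\ge1$ and $0\le x\le7L$, put
\[
V_x=[\xi,\xi+x]\cup[\xi+x+d,\xi+7L+d-1].
\]
This set has $7L+1$ elements, which we relabel by $0,\ldots,7L$. Let
$G_{\xi,d}$ be the event that, for some $x$, the relabeled
configuration on $V_x$ belongs to $A_L$. A union bound over $x$ would
lose a factor of order $L$. The next lemma loses only a constant.

\begin{lem}\label{L_slide}
For all $\xi$ and $d$,
\[
\P_p(G_{\xi,d})\le\Bigl(1+\frac1{2(p'-p)}\Bigr)\P_{p'}(A_L).
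\]
\end{lem}

\begin{proof}
If $d=1$, all of the $V_x$ are equal, so assume that $d\ge2$. Then
$V_x$ is obtained from $V_{x-1}$ by replacing the element with label
$x$ by a vertex outside $V_{x-1}$. After relabeling, this amounts to
independently resampling the edges at $x$.

Work at a density $t\in[p,p']$, and put $f(t)=\P_t(A_L)$. Pass from
$V_0$ to $V_{7L}$ by making these changes one edge at a time. Each
intermediate configuration has law $\P_t$. A given resampling of an
edge $e$ moves the configuration into $A_L$ with probability
$t(1-t)\P_t(e\text{ is pivotal for }A_L)$. Each edge is resampled at
most twice, once for each endpoint. So, by Russo's formula,
\[
\P_t(G_{\xi,d})\le f(t)+2t(1-t)f'(t)\le f(p')+f'(t)/2.
\]
The left side is at least $\P_p(G_{\xi,d})$, since the event is
increasing. Averaging over $t\in[p,p']$ completes the proof.
\end{proof}

A {\it strip} is a sequence of edges $(a_0,b_0),\ldots,(a_r,b_r)$, with
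$b_0-a_0\ge L$, such that:
\begin{itemize}
\item each edge arises from the previous one by moving one endpoint
outward along an occupied edge;
\item $(a_i,b_i)$ is open for all $i\ge1$; and
\item the {\it growth} $g_i=(b_i-a_i)-(b_0-a_0)$ satisfies
$2L\le g_r<3L$.
\end{itemize}
The {\it position} of an edge $(a,b)$ is
$(\lfloor a/L\rfloor,\lfloor b/L\rfloor)$. For integers $\alpha<\beta$,
let $S_{\alpha\beta}$ be the event that there is a strip whose initial
edge has position $(\alpha,\beta)$. Let $C_{\alpha\beta}$ be the event
that some occupied edge of length in $[L,2L)$ has this position. These
events are increasing. Let $\delta_L$ be the supremum of all of their
probabilities under $\P_p$.

\begin{lem}\label{L_strip}
We have $\delta_L\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Clearly $\P_p(C_{\alpha\beta})\le\P_p(A_L)$, so consider a strip that
witnesses $S_{\alpha\beta}$. Put $\xi=(\alpha-3)L$. Its left endpoints
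lie in $[\xi,\xi+4L)$, and its right endpoints lie in
$[\beta L,\beta L+4L)$.

Let $m$ be the first index with $g_m>L$. For $i<m$, take $d=b_i-a_i$
and $x=a_i-\xi$. Then $(a_i,b_i)$ is a side of $V_x$, and $V_x$
contains $[a_r,a_i]\cup[b_i,b_r]$. The rest of the strip shows that
$(a_r,b_r)$ is occupied in $V_x$. After relabeling, this edge has
length $g_r-g_i+1\ge L$. So $G_{\xi,d}$ occurs for $m$ different values
of $d$. All of these values lie in the fixed interval
$((\beta-\alpha-1)L,(\beta-\alpha+2)L)$.

During the first $m$ steps, one of the two endpoints moves by more than
$L/2$. It moves along occupied edges, so it stops at every cut vertex
on its way. Apply Lemma~\ref{L_cut} to the windows $[\xi,\xi+7L]$ and
$[\beta L,\beta L+7L]$. Outside an event of probability $o(1)$, every
such strip has $m>\rho L/4$. Therefore, by Markov's inequality,
\[
\P_p(S_{\alpha\beta})\le o(1)+\frac{3L}{\rho L/4}\sup_d\P_p(G_{\xi,d}).
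\]
By Lemmas~\ref{L_cut} and~\ref{L_slide}, this tends to $0$, uniformly
in $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_sub}]
Suppose that $(0,n)$ is occupied, where $n\ge L$, and fix a
triangulation that shows this. Its edges form a binary tree with root
$(0,n)$, in which the children of an edge are the other two edges of
the triangle beneath it. Call an edge {\it long} if its length is at
least $L$. A {\it cap} is a long edge with no long child, and so has
length less than $2L$. If there are $m$ caps, then exactly $m-1$ edges
have two long children.

From each of these $2m-1$ edges, move toward the root for as long as
the parent has only one long child. Each move increases the length by
less than $L$. So the resulting chain can be divided into consecutive
strips, each starting at the last edge of the one before, and a
remainder of growth less than $2L$. Let $s$ be the total number of
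strips. Every edge $(i,i+1)$ in $[0,n]$ either lies under a cap or is
counted in the growth of a chain. Hence
\[
n\le2Lm+3Ls+2L(2m-1)\le6L(m+s).
\]

The caps have distinct positions, since they are long and do not
overlap. The initial edges of the strips also have distinct positions:
any two of them either do not overlap, or are nested with lengths that
differ by at least $2L$. Each of these two sets of positions is a
non-crossing graph on $N=\lfloor n/L\rfloor+1$ points. There are at
most $16^N$ such graphs, since each is contained in one of at most
$4^N$ triangulations, which have at most $2N$ edges.

The $m+s$ corresponding events $C_{\alpha\beta}$ and $S_{\alpha\beta}$
have disjoint witnesses. For a cap, take the cap and its descendants.
For a strip, take its edges other than the initial one, together with
their children that are not long and the descendants of these children.
By the BK inequality and a union bound,
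\begin{equation}\label{E_Peierls}
\P_p((0,n)\text{ is occupied})\le16^{2(n/L+1)}\,\delta_L^{\,n/(6L)}.
\end{equation}
By Lemma~\ref{L_strip}, we can fix $L$ with $\delta_L<16^{-12}$. The
right side then decays exponentially in $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T_sharp} and \ref{T_limit}]
Proposition~\ref{P_sub} gives the conclusion of
Theorem~\ref{T_sharp}(1) for $p<p_T$. Propositions~\ref{P_alg}
and~\ref{P_super} give that of Theorem~\ref{T_sharp}(2) for $p>p_T$.
Hence
\begin{equation}\label{E_pc}
p_c=p_T,
\end{equation}
and Theorem~\ref{T_sharp} follows. Finally, $p_k\ge p_c$ for all $k$ by
Proposition~\ref{P_alg}, and $\limsup_kp_k\le p_T$ by
Proposition~\ref{P_super}.
\end{proof}

\section{Explicit bounds}\label{S_bounds}

It remains to prove Theorem~\ref{T_bounds}. For the upper bound, by
\eqref{E_pc}, we need only show that $u=0$ for some $p<0.46$. We will
bound $u$ and some related quantities in terms of each other, by a
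system of homogeneous inequalities whose only solution is zero.

Consider the model on $[0,\infty)$. The {\it type} of a vertex $j\ge2$
is the set of $i\in\{0,1\}$ for which $(i,j)$ is occupied. Write
$X=\{0\}$, $Y=\{1\}$ and $B=\{0,1\}$. Given weights $a=(a_X,a_Y,a_B)$,
and with $a_\emptyset=1$, put
\[
\Phi(a)=\E\prod_{j\ge2}a_{\operatorname{type}(j)}.
\]
We use three choices of $a$, and one further quantity:
\[
v=\Phi(q,q,q),\quad w=\Phi(q^2,q,q^2),\quad h=\Phi(q,q^2,q^2),\quad
g=\E q^{2|R_0|}.
\]
Also, let $r=q/(1+q)$ and $\theta=q/(1+q-q^2)$.

\begin{lem}\label{L_system}
For each of these three choices of $a$, there are numbers
$e_X,e_Y,e_B\in[0,1]$ such that
\begin{align}
e_X&\le a_X(v+e_X),\label{E_1}\\
e_Y&\le qa_Y(v+e_Y)+pa_B(h+\max\{e_Y,e_B\}),\label{E_2}\\
e_B&\le(1-2r)a_B(h+e_B)
+r\sum_{t\in\{X,Y\}}a_t\bigl(w+e_B+\theta(e_t-e_B)_+\bigr),\label{E_3}\\
\Phi(a)&\le qa_Y(u+e_Y)+pa_B(g+e_B).\label{E_4}
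\end{align}
Moreover, if $e_X'$ and $e_X''$ are the values of $e_X$ for the first
and second choices of $a$, then
\begin{equation}\label{E_5}
u\le q(u+e_X'),\qquad g\le q^2(u+e_X'').
\end{equation}
\end{lem}

\begin{proof}
We scan the vertices from left to right, and give some of them a
{\it mark}, which is a non-empty subset of their type. The weights
decrease with inclusion, so $\Phi(a)$ is at most the expected product
of the weights of the marks.

{\bf The scan.} Let $y$ be the last marked vertex. Except at the start,
$y$ has a {\it partner}, which is a marked vertex $x<y$ such that
$(x,y)$ is occupied. One of their two marks will contain the other. No
edge with right endpoint beyond $y$ has been examined. So the model on
$V=\{x\}\cup[y,\infty)$ is a fresh copy of the model on $[0,\infty)$,
and it is independent of the edges from $0$ and $1$ to $(y,\infty)$.

For $j=y+1,y+2,\ldots$ in turn, let $D(j)$ be the union of the marks of
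those of $x,y$ that are joined to $j$ by an edge occupied in $V$. For
$i\in D(j)$, the edge $(i,j)$ is occupied if it is open. We {\it accept}
the first $j$ for which one of these edges is open, and mark it with
the set of $i\in D(j)$ for which $(i,j)$ is open. If $D(j)=Y$, we also
examine $(0,j)$. It is occupied if it is open, and in that case we mark
$j$ with $B$ instead. As the partner of $j$ we take one of $x,y$ that
is joined to $j$ and has mark $D(j)$. This is possible because the two
marks are nested.

Given $D=D(j)$, the mark of the accepted vertex is
\begin{itemize}
\item $X$, if $D=X$;
\item $Y$ or $B$, with probabilities $q$ and $p$, if $D=Y$; and
\item $X$, $Y$ or $B$, with probabilities $r$, $r$ and $1-2r$, if $D=B$.
\end{itemize}
In particular, the new marks are again nested. The law of the marks
from this point on depends only on $D$. Let $e_D$ be the expected
product of the weights of the mark of $j$ and of all later marks.

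{\bf The inequalities.} Suppose that $x$ and $y$ have marks $t'$ and
$t$. Let $W(t',t)$ be the expected product of the weights of all marks
after $y$. Then
\[
W(t',t)=\E\prod_{j>y}q^{|D(j)|}
+\sum_D\P(\text{a vertex $j$ is accepted next, with }D(j)=D)\,e_D.
\]
The first term is the probability that no vertex is accepted. It is $v$
for $(t',t)=(X,X)$ or $(Y,Y)$, and $w$ for $(B,X)$ or $(B,Y)$. It is
$h$ for $(Y,B)$, and at most $h$ for $(B,B)$.

Consider the case $t'=B$ and $t\in\{X,Y\}$. We can have $D(j)=t$ only if
$(y,j)$ is occupied. Given this, and given everything examined before
reaching $j$, the edge $(x,j)$ is occupied in $V$ with probability $p$.
So $j$ is accepted with $D(j)=t$ with probability $qp$, and with
$D(j)=B$ with probability $p(1-q^2)$. Summing over $j$, the probability
that the next accepted vertex has $D=t$ is at most
$q/(q+1-q^2)=\theta$. Altogether, for $t\in\{X,Y\}$,
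\begin{align*}
W(t,t)&\le v+e_t,&W(Y,B)&\le h+\max\{e_Y,e_B\},\\
W(B,B)&\le h+e_B,&W(B,t)&\le w+e_B+\theta(e_t-e_B)_+.
\end{align*}
Now $e_D$ is the average of $a_tW(D,t)$ over the law of the new mark
$t$. This gives \eqref{E_1}--\eqref{E_3}.

We start the scan at $y=2$, with no partner and $V=[2,\infty)$. We mark
$2$ with its type, which is $Y$ with probability $q$ and $B$ with
probability $p$. By \eqref{E_u}, the probability that no vertex is then
accepted is $u$ or $g$, respectively. This gives \eqref{E_4}.

Finally, start the scan instead at $y=1$, with mark $X$ and no partner.
Then all marks are $X$, and all marked vertices belong to $R_0$. So
$\E a_X^{|R_0|}\le a_X(u+e_X)$. Taking $a_X=q$ and $a_X=q^2$ gives
\eqref{E_5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_bounds}]
{\bf Upper bound.} Let $\mathbf x\in[0,1]^{14}$ list $u,g,v,w,h$ and the
nine numbers $e_D$. Lemma~\ref{L_system} has the form
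$\mathbf x\le F(\mathbf x)$. The map $F$ is positively homogeneous. It
is also monotone, since
\[
e_B+\theta(e_t-e_B)_+=\max\{e_B,\ \theta e_t+(1-\theta)e_B\}.
\]

Take $p=0.46$, so that $q=0.54$, $r=27/77$ and $\theta=1350/3121$. Let
$\bar{\mathbf x}$ be the vector with $u=139$, $g=53$, and the other
entries as below. In parentheses are the right sides of
\eqref{E_1}--\eqref{E_4} at $\bar{\mathbf x}$, rounded up.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$a$&$e_X$&$e_Y$&$e_B$&$\Phi(a)$\\
\midrule
$(q,q,q)$&118 (117.8)&87 (86.6)&82 (81.7)&$v=100$ (99.5)\\
$(q^2,q,q^2)$&42 (41.5)&61 (60.8)&43 (42.5)&$w=72$ (71.2)\\
$(q,q^2,q^2)$&118 (117.8)&34 (33.5)&50 (49.2)&$h=42$ (41.1)\\
\bottomrule
\end{tabular}
\end{center}
The right sides of \eqref{E_5} are less than $138.8$ and $52.8$. So
$F(\bar{\mathbf x})<\bar{\mathbf x}$ in every coordinate. By
continuity, this remains true for some $p<0.46$. For this $p$, let
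$\lambda\ge0$ be least such that $\mathbf x\le\lambda\bar{\mathbf x}$.
Then $\mathbf x\le F(\mathbf x)\le\lambda F(\bar{\mathbf x})$, which
forces $\lambda=0$. Hence $u(p)=0$, and $p_c<0.46$ by \eqref{E_pc}.

{\bf Lower bound.} Suppose that $(0,n)$ is occupied. Among the
triangulations that show this, choose one that minimizes the sum of the
endpoints of its edges. Let $(k,j)$ be the right child of an edge
$(i,j)$, and suppose that it has children $(k,l)$ and $(l,j)$. Flipping
$(k,j)$ to $(i,l)$ would lower the sum, so $(i,l)$ is closed. The only
edge of the triangulation that $(i,l)$ crosses is $(k,j)$, so these
closed edges are all distinct.

Therefore $\P((0,n)\text{ is occupied})\le b_n$, where $b_n$ is the sum
of $p^{n-1}q^m$ over all triangulations of $[0,n]$, and $m$ is the
number of right children of length at least $2$. Splitting at the root,
we find that $b_1=1$ and
\[
b_n=pb_{n-1}+pq\sum_{k=1}^{n-2}b_kb_{n-k},\qquad n\ge2.
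\]
So the partial sums $\sigma_n=b_1+\cdots+b_n$ satisfy
$\sigma_{n+1}\le1+p\sigma_n(p+q\sigma_n)$. For $p=0.295$ and
$\sigma=2.2$, we have $1+p\sigma(p+q\sigma)<2.199$. By continuity and
induction, there is a $p>0.295$ for which $\sigma_n\le2.2$ for all $n$.
For this $p$ we have $\P(\mathcal T_{n,p})\to0$, and so $p_c>0.295$.
\end{proof}

\end{document}
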